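\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Problem}{Problem}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathsf S}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\da}{{\downarrow}}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\mathtt{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}

\begin{document}

\title[Irreducible restrictions over arbitrary fields]{Irreducible restrictions of representations of symmetric and alternating groups over arbitrary fields}
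\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field and $V$ be an irreducible module over $K$ for a symmetric or alternating group. The subgroups acting irreducibly on $V$ are known when $K$ is algebraically closed, apart from basic spin modules in characteristic $2$. With the same exception, we determine them for every field $K$, provided the degree of the group exceeds an absolute constant. Beyond the natural module and the large alternating subgroups, the only additional examples come from the groups $SL_2(2^f)$ with $2^f-1$ or $2^f+1$ prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $p\geq 0$, with algebraic closure $\F$, and let $G$ be the symmetric group $\s_n$ or the alternating group $\A_n$.

\begin{Problem}\label{Prob}
Find all pairs $(H,V)$ such that $V$ is an irreducible $KG$-module of dimension greater than $1$, $H<G$, and $V\da_H$ is an irreducible $KH$-module.
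\end{Problem}

For $K=\F$ this question belongs to the Aschbacher--Scott program on maximal subgroups of finite classical groups. It was answered by Saxl \cite{Saxl} for $p=0$, by Brundan, Kleshchev and Sheth \cite{BK,KS} for $p>3$, and by Kleshchev, Morotti and Tiep \cite{KMT} for $p=2,3$.\footnote{For basic spin modules in characteristic $2$, the non-maximal imprimitive subgroups are not classified in \cite{KMT}.}

Other fields arise naturally. For $K=\F_p$, Problem~\ref{Prob} asks for the primitive subgroups $V\rtimes H$ of the affine permutation group $V\rtimes G$, a case of the inclusion problem for primitive groups \cite{Praeger}. For $K=\Q$ and $V$ the natural module of dimension $n-1$, it is Dixon's problem of classifying the {\em $\Q$I-groups} \cite{Dixon}, solved by Bamberg, Giudici, Liebeck, Praeger and Saxl \cite{BGLPS}. For doubly transitive groups and $p>0$, the natural module was studied by Mortimer \cite{Mortimer}. We know of no classification for the other modules when $K\neq\F$.

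In this paper we solve Problem~\ref{Prob} for all fields at once, for sufficiently large $n$ and $V$ not a basic spin module.

We first recall the answer over $\F$. The irreducible $K\s_n$-modules $D^\la$ are labeled by the $p$-regular partitions $\la$ of $n$, and they are absolutely irreducible. We call $\la$ {\em split} if $D^\la$ becomes reducible over $\F\A_n$; it is then a direct sum of two non-isomorphic irreducible modules $E^\la_\pm$. A partition $\la=(l_1^{a_1},\dots,l_m^{a_m})$ with $l_1>\dots>l_m>0$ is called {\em JS} if
\[
l_i-l_{i+1}+a_i+a_{i+1}=0\ \text{ in } K\qquad(1\leq i<m).
\]
This happens exactly when $D^\la\da_{\s_{n-1}}$ is irreducible, and the restriction is then labeled by $\la$ with its top removable node deleted. We say that a $KG$-module is {\em of type $\la$} if it is the restriction to $G$ of $D^\la$ or $D^\la\otimes\sgn$. The {\em natural module} is $D^{(n-1,1)}$. If $p=2$, the module $D^{(\lfloor n/2\rfloor+1,\lceil n/2\rceil-1)}$ and its constituents over $\A_n$ are called {\em basic spin}. Set $\A_{n-2,2}:=(\s_{n-2}\times\s_2)\cap\A_n$. Subgroups are always listed up to $\s_n$-conjugacy.

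\begin{MainTheorem}[{\cite[Theorems A and A$'$]{KMT}}]\label{TA}
Let $n\geq 26$, $H<G$, and $V$ be an absolutely irreducible $KG$-module with $\dim V>n$ which is not basic spin. Then $V\da_H$ is absolutely irreducible if and only if we are in one of the following situations.
\begin{enumerate}[\rm(i)]
\item $V=D^\la\da_G$, and
\begin{enumerate}[\rm(a)]
\item $H=\A_n$ and $\la$ is not split; or
\item $H=\s_{n-1}$ and $\la$ is JS; or
\item $H=\A_{n-1}$ and $\la$ is JS and not split; or
\item $p\neq2$, $V$ is of type $(n-2,1^2)$, $H=AGL_d(2)$, and either $n=2^d$, or $n=2^d+1$ and $p\mid n$.
\end{enumerate}
\item $G=\A_n$, $\F\otimes V=E^\la_\pm$, and
\begin{enumerate}[\rm(a)]
\item $H=\A_{n-1}$, and $\la$ is JS or has exactly two normal nodes, both of non-zero residue; or
\item $H=\A_{n-2}$ or $\A_{n-2,2}$, and $\la$ is JS.
\end{enumerate}
\end{enumerate}
\end{MainTheorem}

It remains to find the restrictions which are irreducible without being absolutely irreducible. For an integer $r$ not divisible by $p$, let $\Gamma_K(r)\leq(\Z/r)^\times$ be the image of the Galois group of $K(\zeta_r)/K$, where $\zeta_r\in\F$ is a primitive $r$th root of unity. Thus $\Gamma_\Q(r)=(\Z/r)^\times$, while $\Gamma_K(r)$ is generated by $|K|$ if $K$ is finite. For $q=2^f$ and $c\mid f$, let $H_{q,c}$ be the extension of $SL_2(q)$ by the group of field automorphisms of order $c$. For $r\in\{q-1,q+1\}$ we consider the condition
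\begin{equation}\label{EStar}
r\text{ is a prime},\qquad p\notin\{2,r\},\qquad (\Z/r)^\times=\langle -1,\,2^{f/c},\,\Gamma_K(r)\rangle .
\end{equation}

Our main result is the following.\footnote{Nothing is lost by taking $V$ absolutely irreducible: any other irreducible $K\A_n$-module is the restriction of some $D^\la$, so it is covered by the case $G=\s_n$.}

\begin{MainTheorem}\label{TB}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, $K$ be any field, $H<G$, and $V$ be an absolutely irreducible $KG$-module with $\dim V>n$ which is not basic spin. Then $V\da_H$ is irreducible but {\bf not absolutely irreducible} if and only if we are in one of the following situations.
\begin{enumerate}[\rm(i)]
\item $G=\s_n$, $V=D^\la$ with $\la$ split, the modules $E^\la_\pm$ are not realizable over $K$, and either $H=\A_n$, or $\la$ is JS and $H=\A_{n-1}$.
\item $H=H_{q,c}$ acts naturally on $q+1$ of the $n$ points, $(V,n,r)$ is as in Table~I, and \eqref{EStar} holds.
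\end{enumerate}
\end{MainTheorem}

\[
\begin{array}{|c|c|c|}
\hline
\text{type of }V& n& r\\ \hline\hline
(n-2,2)& n=q+1& q-1\\ \hline
(n-2,1^2)& n=q+1& q+1\\ \hline
(n-2,1^2)& n=q+2,\ p\mid n& q+1\\ \hline
\end{array}
\]
\centerline{{\sc Table I}: Irreducible restrictions to $H_{q,c}$, where $q=2^f$}
\vspace{2mm}

In case (ii) the number of composition factors of $V\da_H$ over $\F$ is at least $(q-2)/2f$. For $K=\Q$, condition \eqref{EStar} only says that $r$ is a prime, and we obtain:

\begin{Corollary}
Let $n\geq n_0$ and $V$ be an irreducible $\Q\s_n$-module with $\dim V>n$. There is a subgroup other than $\A_n$ and $\A_{n-1}$ acting irreducibly, but not absolutely irreducibly, on $V$ if and only if $n-2$ is a Mersenne prime and $V$ is of type $(n-2,2)$, or $n$ is a Fermat prime and $V$ is of type $(n-2,1^2)$.
\end{Corollary}

For large $n$, the irreducible modules with $1<\dim V\leq n$ are of type $(n-1,1)$. They are dealt with by the next theorem. For $K=\Q$ it is contained in \cite{Dixon,BGLPS}, and the examples in (i)(c) are well known, cf.\ \cite{Mortimer}.

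\begin{MainTheorem}\label{TC}
Let $n\geq n_0$, $K$ be any field, $V=D^{(n-1,1)}$ and $H<\s_n$.
\begin{enumerate}[\rm(i)]
\item If $H$ is primitive, then $V\da_H$ is irreducible but not absolutely irreducible if and only if
\begin{enumerate}[\rm(a)]
\item $H=\F_r^d\rtimes H_0\leq AGL_d(r)$ for a prime $r\neq p$, $n=r^d$, and $\Gamma_K(r)H_0$ is transitive on the non-zero vectors while $H_0$ is not; or
\item $H=H_{q,c}$, $n=q(q-1)/2$, and \eqref{EStar} holds for $r=q-1$; or
\item $p=2$, $\F_4\not\subseteq K$, $n=q+1$ with $q\equiv\pm3\pmod 8$, and $PSL_2(q)\leq H\leq P\Sigma L_2(q)$.
\end{enumerate}
\item If $H$ is not primitive, then $V\da_H$ is irreducible if and only if
\begin{enumerate}[\rm(a)]
\item $p\mid n$, $H\leq\s_{n-1}$, and $H$ is irreducible on the natural module of $\s_{n-1}$; or
\item $p=2$, $n\equiv2\pmod4$, $H$ is a transitive subgroup of $\s_{n/2}\wr\s_2$, and the natural modules of the two factors $\s_{n/2}$ are irreducible and non-isomorphic over $H\cap(\s_{n/2}\times\s_{n/2})$.
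\end{enumerate}
\end{enumerate}
\end{MainTheorem}

The smaller degrees in (ii) are prime to $p$, so the groups induced there are primitive and are described by (i) and \cite[Table II]{KMT}.

Over $\F$ one proves that $V\da_H$ is reducible by producing a non-scalar endomorphism. Over $K$ this is not enough, since $\End_H(V)$ can be a large field. For the maximal imprimitive subgroups we instead turn a central element acting as a scalar into a relation on four points. For primitive subgroups we show that irreducibility on $V$ forces irreducibility on the natural module (Lemma~\ref{LRed}), so that $H$ is a $\Q$I-group. The classification of finite simple groups enters through Theorem~\ref{TA} and \S\ref{SSPrim}. We have not computed $n_0$, and small degrees are not treated here.

\section{Generalities}

\subsection{Conventions}
All modules are finite dimensional. For a $KH$-module $V$ we write $V_\F:=\F\otimes_KV$, and $V^Q$ for the fixed space of a subgroup $Q\leq H$. We set $\Omega:=\{1,\dots,n\}$. The words ``$n$ is large'' mean that $n$ exceeds a suitable absolute constant. The constants implied by $O(\cdot)$ are also absolute; in particular they do not depend on $K$.

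\subsection{Groups and modules}

\begin{Lemma}\label{LField}
Let $H$ be a finite group, $V$ be an irreducible $KH$-module, and $e:=\dim_K\End_H(V)$.
\begin{enumerate}[\rm(i)]
\item $V$ is absolutely irreducible if and only if $e=1$.
\item $V_\F$ is semisimple, and its irreducible summands form one orbit under $\operatorname{Aut}(\F/K)$. They occur with multiplicity one if $p>0$. If one of them is realizable over $K$, then $e=1$.
\item $e$ divides $\dim V^Q$ for all $Q\leq H$, and divides $\dim xV$ for all $x\in KH$.
\item If $V^Q\neq0$, then $\dim V\leq[H:Q]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i) and (ii) see \cite[Chapter 9]{Isaacs}. The spaces in (iii) are vector spaces over the division algebra $\End_H(V)$. In (iv), $V$ is spanned by the $H$-orbit of a non-zero vector of $V^Q$.
\end{proof}

By a {\em maximal imprimitive subgroup} of $\s_n$ we mean $\s_{n-k}\times\s_k$ with $1\leq k<n/2$, or $\s_a\wr\s_b$ with $ab=n$ and $a,b>1$. Every subgroup which is not primitive lies in one of these.

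\begin{Lemma}[{\cite[\S4.4]{JK}}]\label{LSplitField}
Every field is a splitting field for every maximal imprimitive subgroup of $\s_n$.
\end{Lemma}

\subsection{Primitive groups}\label{SSPrim}

\begin{Lemma}\label{LOrder}
Let $n$ be large and $H<\s_n$ be primitive with $H\neq\A_n$. Then $\log|H|=O(n^{1/2}\log n)$. Moreover, $\log|H|=O(n^{1/3}\log^2n)$ unless $H$ is a group of automorphisms of a complete graph $K_m$ or of $K_{m,m}$, acting on the edges.
\end{Lemma}
\begin{proof}
By \cite[Theorem 1.1]{Maroti}, either $|H|<n^{1+\log_2n}$, or $H\leq\s_m\wr\s_t$ acts on the $t$-tuples of $l$-subsets of an $m$-set, where $l\leq m/2$ and $lt\geq2$. In the second case $n=\binom ml^t$ and $|H|\leq(mt)!$. If $lt\geq3$ then $mt=O(n^{1/3}\log n)$. If $lt=2$ then $mt=O(n^{1/2})$, and we have the two actions on edges.
\end{proof}

\begin{Lemma}\label{LQI}
Let $n$ be large, $H<\s_n$ be primitive, and $H\neq\A_n$. If $D^{(n-1,1)}\da_H$ is irreducible, then $H$ is a $\Q$I-group, and $H$ is one of the following:
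\begin{enumerate}[\rm(i)]
\item an affine group;
\item a group $H_{q,c}$ with $n=q(q-1)/2$, the point stabilizer in $SL_2(q)$ being dihedral;
\item a doubly transitive group with socle $PSL_d(q)$, $Sp_{2d}(2)$, $PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, in its standard action.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that the sum-zero submodule of $\Q\Omega$ is a direct sum of two non-zero $\Q H$-submodules. Intersecting one of them with $\Z\Omega$ and tensoring with $K$, we get an $H$-submodule of the same dimension in the sum-zero submodule of $K\Omega$. The latter has a composition factor of codimension at most $1$. So one of the two rational summands is a line, spanned by a vector on which $H$ acts by signs. The positive and the negative coordinates of this vector form a system of two blocks, a contradiction.

Thus $H$ is a $\Q$I-group. It is then $\frac32$-transitive by \cite{Dixon}, and the list follows from \cite[Theorems 1.1, 1.2]{BGLPS} and the classification of the doubly transitive groups \cite{Cameron}.
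\end{proof}

\section{Representations of symmetric groups}

\subsection{Depth}
We use the permutation modules $M^\la$, the Specht modules $S^\la$, the polytabloids $e_t$ and the standard form $\langle\cdot,\cdot\rangle$ on $M^\la$ as in \cite{James}. Thus $D^\la=S^\la/(S^\la\cap(S^\la)^\perp)$. We abbreviate $M:=M^{(n-1,1)}=K\Omega$. The {\em depth} of $\la$, or of $D^\la$, is $n-\la_1$.

Dimension estimates like those in this section go back to James \cite{JamesDim}; see also \cite{KMTDim}. We include proofs, since we need bounds which are uniform in $p$.

\begin{Lemma}\label{LDepth}
Let $D$ be an irreducible $K\s_n$-module with $\dim D<2^{\lfloor n/5\rfloor}$. Then $D$ or $D\otimes\sgn$ has depth at most $5\log_2\dim D$.
\end{Lemma}
\begin{proof}
Pick $c\in\{3,5\}\smallsetminus\{p\}$ and disjoint $c$-cycles $g_1,\dots,g_N$, where $N=\lfloor n/5\rfloor$. Let $w\leq N$ be maximal with $X:=(1-g_1)\cdots(1-g_w)D\neq0$. Then $D_\F$ contains a common eigenvector of $g_1,\dots,g_w$ with no eigenvalue equal to $1$. The $g_i$ can be inverted independently by conjugation, so $\dim D\geq2^w$. Hence $w<N$.

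Now $g_{w+1}$ acts trivially on $X$, and so do all $c$-cycles on the $n-cw$ remaining points. These generate $\A_{n-cw}$. So $D$ or $D\otimes\sgn$ has a non-zero $\s_{n-cw}$-fixed vector, and is a quotient of $M^{(n-cw,1^{cw})}$. Its depth is then at most $cw$ by \cite[12.1]{James}.
\end{proof}

\begin{Lemma}\label{LNonSplit}
If $\la$ has depth $k$ and $n\geq4k+3$, then $\la$ is not split.
\end{Lemma}
\begin{proof}
For $p=2$, split partitions satisfy $\la_1-\la_2\leq2$, see \cite{Benson}. Let $p\neq2$. Among any $k+1$ disjoint transpositions $\tau_i$, one fixes a given $\la$-tabloid, so $\prod(1-\tau_i)$ kills $D^\la$. If $\la$ is split, then $D^\la\cong D^\la\otimes\sgn$, and $\prod(1+\tau_i)$ also kills $D^\la$. But a common eigenvector of $2k+1$ disjoint transpositions has $k+1$ equal eigenvalues, a contradiction.
\end{proof}

\subsection{Modules of small depth}\label{SSSmall}
Let $\la=(n-k,\mu)$ be $p$-regular, where $\mu$ is a partition of $k\geq1$ and $n\geq3k$. Sorting the tabloids by the set $\Delta$ of entries outside the first row, we get an orthogonal decomposition $M^\la=\bigoplus_\Delta M^\mu_\Delta$ over the $k$-subsets of $\Omega$. Let $S^\mu_\Delta\subseteq M^\mu_\Delta$ be the Specht module and $D^\mu_\Delta$ be its irreducible quotient. Set
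\[
I^\mu:=\bigoplus_\Delta D^\mu_\Delta\cong(\mathbf 1\boxtimes D^\mu){\uparrow}_{\s_{n-k}\times\s_k}^{\s_n}.
\]
For tuples $\ba=(a_1,\dots,a_k)$ and $\bb=(b_1,\dots,b_k)$ with $2k$ distinct entries, put
\[
\kappa_{\ba,\bb}:=\prod_{i=1}^k\big(1-(a_i,b_i)\big)\in K\s_n .
\]
A {\em transversal} of $(\ba,\bb)$ is a $k$-set containing one point of each pair $\{a_i,b_i\}$. If $\Delta=\{a_1,\dots,a_k\}$ and $x\in S^\mu_\Delta$, then $\kappa_{\ba,\bb}x$ is supported on the transversals, and its component at $\Delta$ is $x$.

\begin{Lemma}\label{LDim}
With this notation:
\begin{enumerate}[\rm(i)]
\item $\kappa_{\ba,\bb}x\in S^\la$ for all $x\in S^\mu_\Delta$;
\item $D^\la$ is a composition factor of $I^\mu$;
\item $\dim D^\la\geq\binom{n-2k}{k}\dim D^\mu$, and $\dim I^\mu-\dim D^\la\leq2k^2n^{k-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $s$ be a $\mu$-tableau with entries $\Delta$. Add a first row to get a $\la$-tableau $t$, placing all the $b_i$ in columns of length one. The component of $e_t$ at $\Delta$ is $e_s$. Any other tabloid in $e_t$ has both $a_i$ and $b_i$ in its first row for some $i$, so it is killed by $\kappa_{\ba,\bb}$. Hence $\kappa_{\ba,\bb}e_s=\kappa_{\ba,\bb}e_t\in S^\la$.

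(ii) Each $e_t$ is a signed sum of translates of some $e_s$, so $S^\la\subseteq\bigoplus S^\mu_\Delta$. The kernel of $\bigoplus S^\mu_\Delta\to I^\mu$ is the radical of the form, and so it meets $S^\la$ inside $(S^\la)^\perp$.

(iii) Fix $\bb,\bb'$ with $2k$ distinct entries, and order every $k$-subset of the other $n-2k$ points. For two such subsets $\Delta,\Delta'$, ordered as $\ba,\ba'$, we have
\[
\langle\kappa_{\ba,\bb}x,\kappa_{\ba',\bb'}y\rangle=\delta_{\Delta,\Delta'}\langle x,y\rangle\qquad(x\in S^\mu_\Delta,\ y\in S^\mu_{\Delta'}),
\]
since a common transversal avoids both $\bb$ and $\bb'$. By (i), the form on $S^\la$ has rank at least $\binom{n-2k}k\dim D^\mu$. The second inequality now follows from $\binom nk-\binom{n-2k}k\leq2k\binom{n-1}{k-1}$ and $\dim D^\mu\leq k!$.
\end{proof}

Note that $I^{(2)}=M^{(n-2,2)}$ and, for $p\neq2$, $I^{(1^2)}=\Lambda^2M$. The next facts come from \cite[24.1, 24.15]{James}.

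\begin{Lemma}\label{LTwo}
Let $k=2$. Besides one copy of $D^\la$, the module $I^\mu$ has at most five composition factors, each trivial or natural. Moreover:
\begin{enumerate}[\rm(i)]
\item if $p\nmid(n-1)(n-2)$, then $D^{(n-2,2)}=S^{(n-2,2)}$;
\item if $p$ is odd and $p\mid n-2$, then the composition factors of $S^{(n-2,2)}$ are $D^{(n-2,2)}$ and $D^{(n-1,1)}$;
\item if $p\nmid2n$, then $D^{(n-2,1^2)}=S^{(n-2,1^2)}\cong\Lambda^2S^{(n-1,1)}$.
\end{enumerate}
\end{Lemma}

\subsection{Basic spin modules}

\begin{Lemma}[{cf.\ \cite{Wales}}]\label{LBasic}
Let $p=2$, $n\geq7$, and $g$ be a $3$-cycle. An irreducible $\F G$-module is basic spin if and only if it is killed by $1+g+g^2$.
\end{Lemma}
\begin{proof}
Basic spin modules have this property by \cite{Wales,Benson}. For the converse we may take $G=\s_n$, since all $3$-cycles are conjugate in $\A_n$. The transpositions $t_i=(i,n)$ then satisfy $t_i^2=1$ and $t_it_j+t_jt_i=1$ on the module. These are the relations of the Clifford algebra of a quadratic form whose polar form has radical of dimension at most $1$. Over $\F$ this algebra has a unique irreducible module.
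\end{proof}

\section{Invariants}

We keep the notation of \S\ref{SSSmall}.

\begin{Lemma}\label{LInvZ}
For every $Z\subseteq\Omega$ with $|Z|\geq2k$, the pointwise stabilizer of $Z$ in $\s_n$ fixes a non-zero vector of $D^\la$.
\end{Lemma}
\begin{proof}
The columns of $\la$ of length greater than one contain $k+\la_2\leq2k$ nodes. Fill them with elements of $Z$ and take the image of the corresponding polytabloid.
\end{proof}

\begin{Lemma}\label{LInvT}
Let $k\geq2$, and let $T\leq\s_n$ have a regular orbit and order greater than $4(3k)^4$. Then $(D^\la)^T\neq0$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $k\geq3$;
\item at most half of the elements of $T$ are involutions;
\item $\mu=(2)$ and $p\neq2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Identify the regular orbit with $T$, and choose $z_1,\dots,z_{3k}\in T$ independently and uniformly at random. Consider the events $z_i=z_j$ for $i\neq j$, and the events
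\[
z_i^{-1}z_j=z_l^{-1}z_m\qquad\big(i\neq j,\ l\neq m,\ i\neq l,\ j\neq m,\ (l,m)\neq(j,i)\big).
\]
In each equation some variable occurs exactly once, so each event has probability $1/|T|$. Their union has probability less than $1/2$. We fix $z_1,\dots,z_{3k}$ for which none of them occurs. In case (ii) we can also arrange that $z_1^{-1}z_2$ is not an involution. By this choice, if $1\neq t\in T$ maps two of the points $z_i$ into $\{z_1,\dots,z_{3k}\}$, then it interchanges them.

Cut $(z_1,\dots,z_{3k})$ into three $k$-tuples $\ba,\bb,\bb'$, let $\Delta=\{z_1,\dots,z_k\}$, and pick $x,y\in S^\mu_\Delta$ with $\langle x,y\rangle\neq0$. Suppose that some $t\neq1$ maps a transversal of $(\ba,\bb)$ to a transversal of $(\ba,\bb')$. Then $t$ interchanges any two points of the first transversal. So $k=2$, both transversals equal $\Delta$, and $z_1^{-1}z_2$ is an involution. This is impossible in cases (i) and (ii). In case (iii) there is at most one such $t$, and it fixes $x$. Hence
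\[
\Big\langle\sum_{t\in T}t\,\kappa_{\ba,\bb}x,\ \kappa_{\ba,\bb'}y\Big\rangle
\]
equals $\langle x,y\rangle$, or possibly $2\langle x,y\rangle$ in case (iii). By Lemma~\ref{LDim}(i), the first argument is a $T$-fixed vector of $S^\la$ with non-zero image in $D^\la$.
\end{proof}

\section{Reduction lemmas}

In this section $\la=(n-k,\mu)$ is as in \S\ref{SSSmall}, and $H\leq\s_n$ is a subgroup such that $D^\la\da_H$ is irreducible. The first lemma is immediate from Lemma~\ref{LDim}(ii),(iii).

\begin{Lemma}\label{LTest}
Every $KH$-submodule of $I^\mu$ has dimension or codimension at most $2k^2n^{k-1}$.
\end{Lemma}

\begin{Lemma}\label{LGap}
If $10k^2<n$, then every $KH$-submodule of $M$ has dimension or codimension at most $4k$.
\end{Lemma}
\begin{proof}
Let $U\subseteq M$ be a submodule of dimension $u$. The tuples with distinct entries span a direct summand $I^\mu$ of $M^{\otimes k}\otimes_{K\s_k}D^\mu$. Let $F_a\subseteq M^{\otimes k}$ be the sum of the tensor products in which at least $a$ factors are $U$. This is a filtration by $(H\times\s_k)$-submodules. Put $b=k-a$. A basis of $M$ extending a basis of $U$ yields a basis of $F_a/F_{a+1}$ permuted by $\s_k$, with
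\[
\binom{u+a-1}{a}\binom{n-u+b-1}{b}\leq\frac{(u+k)^a(n-u+k)^b}{a!\,b!}
\]
orbits. Each orbit contributes at most $\dim D^\mu$ to the dimension of $(F_a/F_{a+1})\otimes_{K\s_k}D^\mu$. The irreducible $KH$-module $D^\la$ is a subquotient of one of these modules. So by Lemma~\ref{LDim}(iii), for some $a$ we have
\begin{equation}\label{EBinom}
(n-3k)^k\leq P_a:=\binom ka(u+k)^a(n-u+k)^b .
\end{equation}
If $a=0$ this gives $u\leq4k$, and if $a=k$ it gives $u\geq n-4k$.

Let $0<a<k$. Then $P_{a-1}P_{a+1}=\frac{ab}{(a+1)(b+1)}P_a^2\geq\frac14P_a^2$, so $P_{a-1}+P_{a+1}\geq P_a$. Therefore $P_a\leq\frac12\sum_iP_i=\frac12(n+2k)^k$. But
\[
\Big(\frac{n-3k}{n+2k}\Big)^k\geq1-\frac{5k^2}{n}>\frac12,
\]
contradicting \eqref{EBinom}.
\end{proof}

\begin{Lemma}\label{LRed}
If $20k^2<n$ and $H$ is primitive, then $D^{(n-1,1)}\da_H$ is irreducible.
\end{Lemma}
\begin{proof}
Regard $M$ as the algebra of functions $\Omega\to K$, and let $C$ be the subspace of constants. Suppose that $U\supsetneq C$ is a $KH$-submodule with $\dim U\leq4k$. The powers $U\subseteq U^2\subseteq\cdots$ are submodules. Their union is an $H$-invariant subalgebra, so it consists of the functions constant on the parts of an $H$-invariant partition of $\Omega$. By primitivity it is $M$. The first power of dimension greater than $4k$ has dimension at most $16k^2<n-4k$, contrary to Lemma~\ref{LGap}.

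Using Lemma~\ref{LGap} again, we see that every submodule not contained in $C$ has dimension at least $n-4k-1>n/2$. If the natural module is reducible, there is a submodule $U$ with $C\cap C^\perp\subsetneq U\subsetneq C^\perp$. Neither $U$ nor $U^\perp$ lies in $C$, while their dimensions add up to $n$. This is a contradiction.
\end{proof}

\section{Restrictions to maximal imprimitive subgroups}

In the next lemma an invariant element of $\End(D^\la)$ is antisymmetrized to give a relation with small support. This technique is taken from the work on absolutely irreducible restrictions; see \cite{BK} and \cite[\S10.2]{KMTSpin}.

\begin{Lemma}\label{LXX}
Let $K=\F$, $n\geq7$, $\la$ be split, and $D^\la$ not be basic spin. If $Y$ is a maximal imprimitive subgroup of $\s_n$, then $D^\la\da_Y$ is not of the form $X\oplus X$ with $X$ irreducible.
\end{Lemma}
\begin{proof}
Suppose it is. The socle of $D^\la\da_{\s_{n-1}}$ is multiplicity-free \cite[\S11.2]{KBook}, so $Y\neq\s_{n-1}$. Hence $Y$ has an orbit or block $B$ with $2\leq|B|\leq n-2$. Let $t_B$ be the sum of the transpositions supported on $B$.

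\vspace{1mm}\noindent
{\em Claim. For all distinct $a,b,c,d\in\Omega$ we have}
\begin{equation}\label{ERel}
(a,c)+(b,d)=(a,d)+(b,c)\quad\text{\em on }D^\la.
\end{equation}

We first find a sum $t$ of transpositions acting on $D^\la$ as a scalar. If $Y$ is intransitive, take the central element $t=t_B$ of $\F Y$. If $Y$ is transitive and $p\neq2$, take for $t$ the sum of all transpositions in $Y$.

Let $Y$ be transitive and $p=2$. The subgroup $\Sym(B)$ is subnormal in $Y$, so it acts semisimply. On each irreducible summand $t_B$ acts as a scalar from $\F_2$, whence $t_B^2=t_B$ on $D^\la$. But $t_B$ maps $E^\la_\pm$ into $E^\la_\mp$, while $t_B^2$ preserves $E^\la_\pm$. So $t_B$ acts as zero, and we take $t=t_B$.

Choose distinct $a,c\in B$ and distinct $b,d\notin B$. Apply $(1-(a,b))(1-(c,d))$ to $t$, with the group acting by conjugation. This operator kills the scalars, and kills all transpositions except $(a,c),(a,d),(b,c),(b,d)$. So
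\[
\gamma\big((a,c)-(a,d)-(b,c)+(b,d)\big)
\]
acts as zero, where $\gamma=1$ if $t=t_B$, and $\gamma\in\{1,2\}$ otherwise. In all cases $\gamma\neq0$ in $\F$, and the Claim follows by conjugation.

\vspace{1mm}
If $p\neq2$, squaring \eqref{ERel} shows that $(a,c)(b,d)$ and $(a,d)(b,c)$ act in the same way. This is impossible, as $D^\la$ is faithful.

If $p=2$, then \eqref{ERel} shows that the action of $s:=(a,c)+(a,d)+(c,d)$ does not change when one point of $\{a,c,d\}$ is replaced by another. So it is independent of the triple, and is a scalar by Schur's lemma. Now $s^2=1+g+g^2$ for a $3$-cycle $g$, and this element is an idempotent. It does not act as $1$, because $g$ acts non-trivially. So it acts as $0$, contrary to Lemma~\ref{LBasic}.
\end{proof}

\begin{Proposition}\label{PImp}
Let $n\geq26$, $V$ be as in Theorem~\ref{TA}, and $Y$ be a maximal imprimitive subgroup of $\s_n$. If $V\da_{Y\cap G}$ is irreducible, then it is absolutely irreducible.
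\end{Proposition}
\begin{proof}
Suppose first that $V=D^\la\da_G$. Then $D^\la\da_Y$ is absolutely irreducible by Lemma~\ref{LSplitField}, which settles the case $G=\s_n$. By Theorem~\ref{TA}, $Y=\s_{n-1}$ and $\la$ is JS. If $G=\A_n$, then $\la$ is not split, and Theorem~\ref{TA}(i)(c) applies.

Now let $G=\A_n$, $V_\F=E^\la_\pm$ and $Y_0=Y\cap\A_n$. The irreducible module $V\da_{Y_0}$ embeds into the restriction of an irreducible $KY$-module $X$, which is absolutely irreducible by Lemma~\ref{LSplitField}. Suppose that $V_\F\da_{Y_0}$ is reducible. As $[Y:Y_0]=2$, Clifford theory gives $V_\F\da_{Y_0}\cong X_\F\da_{Y_0}=W_1\oplus W_2$, with $W_i{\uparrow}^Y\cong X_\F$ for $i=1,2$. By Mackey's theorem,
\[
D^\la_\F\da_Y\cong(V_\F\da_{Y_0}){\uparrow}^Y\cong X_\F\oplus X_\F ,
\]
which contradicts Lemma~\ref{LXX}.
\end{proof}

\section{Groups with socle $PSL_2(q)$}

In this section $q=\ell^f$ is a large power of a prime $\ell$, $S=PSL_2(q)\leq H\leq P\Gamma L_2(q)$, and $U$ is a Sylow $\ell$-subgroup of $S$. We use the ordinary and modular character tables of $S$, for which see \cite{Burkhardt}.

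\begin{Lemma}\label{LSmall}
Let $V$ be an irreducible $KH$-module with $\dim V>2f^2(q+1)$. Then $p\neq\ell$, $V$ is not absolutely irreducible, and no composition factor of $V_\F\da_S$ is realizable over $K$.
\end{Lemma}
\begin{proof}
By Clifford's theorem, $V\da_S$ is semisimple, and each irreducible summand $V_0$ satisfies $\dim V_0\geq(\dim V)/2f>f(q+1)$. The irreducible $\F S$-modules have dimension at most $q+1$, and for $p=\ell$ they are realizable over $\F_q$. It remains to apply Lemma~\ref{LField}(ii) to $V_0$, and Clifford's theorem to $V_\F$.
\end{proof}

Let $q$ be even and $r=q\mp1$. The irreducible characters $\chi_\theta$ of $S$ of degree $q\pm1$ are indexed by the non-trivial characters $\theta$ of a cyclic torus of order $r$, up to inversion. Let $\Theta_r$ be their sum. Its values are as follows, the last two columns referring to non-trivial elements.
\[
\begin{array}{|c||c|c|c|c|}
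\hline
\text{order of element}&1&2&\text{divides }q-1&\text{divides }q+1\\ \hline\hline
\Theta_{q-1}&(q+1)(q-2)/2&(q-2)/2&-1&0\\ \hline
\Theta_{q+1}&q(q-1)/2&-q/2&0&1\\ \hline
\end{array}
\]
On a permutation with $c_1$ fixed points and $c_2$ cycles of length two, the characters of $S^{(n-2,2)}$ and $S^{(n-2,1^2)}$ take the values $c_1(c_1-3)/2+c_2$ and $(c_1-1)(c_1-2)/2-c_2$. So for $n=q+1$ they restrict to $S$ as $\Theta_{q-1}$ and $\Theta_{q+1}$, respectively. Counting fixed points also shows that the permutation character of degree $q(q-1)/2$ in Lemma~\ref{LQI}(ii) is $1+\Theta_{q-1}$.

\begin{Lemma}\label{LTheta}
Let $q$ be even, $H=H_{q,c}$, $r=q\mp1$ and $p\nmid2r$. Let $V$ be a $KH$-module whose restriction to $S$ has (Brauer) character $\Theta_r$. Then $V$ is irreducible if and only if \eqref{EStar} holds.
\end{Lemma}
\begin{proof}
If $p>0$, the characters $\chi_\theta$ have defect zero. So in all cases $V_\F\da_S$ is semisimple and multiplicity-free. An element $a\in\Gamma_K(r)$ sends $\chi_\theta$ to $\chi_{\theta^a}$, and the field automorphisms in $H$ act in the same way through the group $\langle2^{f/c}\rangle$. Hence $V$ is irreducible if and only if $\langle-1,2^{f/c},\Gamma_K(r)\rangle$ is transitive on the non-zero elements of $\Z/r$. This is \eqref{EStar}.
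\end{proof}

\begin{Proposition}\label{PL2}
Let $H$ act naturally on $n=q+1$ points, and let $V=D^\la$ have depth $2$. Then $V\da_H$ is irreducible if and only if $q$ is even, $H=H_{q,c}$, and \eqref{EStar} holds with $r$ as in Table~I. The restriction is never absolutely irreducible.
\end{Proposition}
\begin{proof}
We have $\dim V=q^2/2+O(q)$. So if $V\da_H$ is irreducible, then Lemma~\ref{LSmall} applies. This gives the last assertion, and allows us to assume that $p\neq\ell$.

\vspace{1mm}\noindent
{\em Case 1: $q$ is odd.} Suppose that $V\da_H$ is irreducible. As $U$ acts freely on the $2$-subsets of $\Omega$, we have $\dim(I^\mu)^U=(q+1)/2$. Taking $U$-fixed points is exact, so $\dim V^U=q/2+O(1)$ by Lemma~\ref{LTwo}. The composition factors $W$ of $V_\F\da_S$ are all conjugate under $H$ and $\operatorname{Aut}(\F/K)$. Hence $W^U\neq0$ and $\dim W/\dim W^U=q+O(1)$.

For an irreducible $\F S$-module with $W^U\neq0$, this ratio is $1$, $(q+1)/2$ or $q$, and it is $q$ only for the Steinberg module. That module is realizable over the prime field, contrary to Lemma~\ref{LSmall}.

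\vspace{1mm}
From now on $q$ is even, $p\neq2$, and $r$ is as in Table~I.

\vspace{1mm}\noindent
{\em Case 2: $p\nmid r$.} Here $V=S^\la$ by Lemma~\ref{LTwo}(i),(iii), and we apply Lemma~\ref{LTheta}.

\vspace{1mm}\noindent
{\em Case 3: $\la=(n-2,2)$ and $p\mid q-1$.} For $\theta$ of order $p$, the reduction of $\chi_\theta$ has a trivial constituent. The natural module is the Steinberg module, which is irreducible over $S$. So by Lemma~\ref{LTwo}(ii), $V\da_S$ has a trivial composition factor, and $V\da_H$ is reducible by Lemma~\ref{LSmall}.

\vspace{1mm}\noindent
{\em Case 4: $\la=(n-2,1^2)$ and $p\mid q+1$.} If $q+1$ is a power of $p$, then every $\chi_\theta$ reduces to the natural module, and $V\da_H$ is reducible by Lemma~\ref{LSmall}.

Otherwise choose $\theta\neq1$ of order prime to $p$. Then $\chi_\theta$ lies in a non-principal block of positive defect. The module $I^\mu=\Lambda^2M$ is projective over $S$, being induced from a subgroup of order $2(q-1)$. The trivial and natural modules lie in the principal block. So by Lemma~\ref{LTwo}, $V_\F$ and $I^\mu_\F$ have isomorphic components in the block of $\chi_\theta$. This component is non-zero and projective, hence not semisimple. By Clifford's theorem, $V\da_H$ is reducible.
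\end{proof}

\section{Restrictions to primitive subgroups}

\begin{Proposition}\label{PPrim}
Let $n$ be large, $V$ be an absolutely irreducible $KG$-module with $\dim V>n$, and $H<G$ be a primitive subgroup other than $\A_n$. Then $V\da_H$ is irreducible but not absolutely irreducible if and only if $(H,V)$ is as in Theorem~\ref{TB}(ii) with $n=q+1$.
\end{Proposition}
\begin{proof}
The condition is sufficient by Proposition~\ref{PL2}. Assume that $V\da_H$ is irreducible but not absolutely irreducible.

We have $\dim V\leq|H|$, so $V_\F$ is a constituent of some $D^\la_\F$ of dimension at most $2|H|$. By Lemmas~\ref{LOrder} and~\ref{LDepth}, after tensoring with $\sgn$ if necessary, $\la=(n-k,\mu)$ with $k=O(\log|H|)=O(n^{1/2}\log n)$. By Lemma~\ref{LNonSplit}, $V=D^\la\da_G$. Note that $k\geq2$, since $\dim V>n$. By Lemma~\ref{LDim}(iii), $\dim V\geq((n-2k)/k)^k\geq n^{k/3}$. Writing $H_{(Z)}$ for the pointwise stabilizer, we get from Lemmas~\ref{LInvZ} and~\ref{LField}(iv) that
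\begin{equation}\label{EIndex}
n^{k/3}\leq[H:H_{(Z)}]\qquad(Z\subseteq\Omega,\ |Z|\geq2k).
\end{equation}

\vspace{1mm}\noindent
{\em Claim 1. We have $20k^2<n$, and $H$ is one of the groups of Lemma~\ref{LQI}.}

The inequality follows from Lemma~\ref{LOrder}, unless $\Omega$ is the edge set of $K_m$ or $K_{m,m}$. In those cases let $Z$ be the edge set of a subgraph $K_{s,s}$ with $s=\lceil\sqrt{2k}\rceil$. Fixing its $2s\leq4\sqrt k$ vertices, we get $[H:H_{(Z)}]\leq n^{4\sqrt k}$. So $k\leq144$ by \eqref{EIndex}. Now apply Lemmas~\ref{LRed} and~\ref{LQI}.

\vspace{1mm}\noindent
{\em Claim 2. The depth $k$ is bounded by an absolute constant.}

Put $a=\lceil\log_22k\rceil$. By \eqref{EIndex}, it suffices to find $Z$ with $|Z|\geq2k$ and $[H:H_{(Z)}]\leq n^{2a+3}$.

If $H\leq AGL_d(r)$, take an affine subspace of dimension $\min(a,d)$; the index is at most $n^{a+1}$. If $H\leq P\Gamma L_d(q)$ with $d\geq3$, take the points of a subspace of dimension $\min(a+1,d)$; the index is at most $q^{d(a+1)}\log_2q\leq n^{2a+3}$.

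If $H=Sp_{2d}(2)$, then $\Omega$ consists of the quadratic forms of a given type polarizing to the symplectic form $(\cdot,\cdot)$. Fixing $Q\in\Omega$, these are the forms $Q_v:=Q+(v,\cdot)$ with $Q(v)=0$. Claim~1 gives $a\leq d-1$, so we may let $v$ run over a totally singular subspace of dimension $a$. The index is at most $n^{a+1}$.

All the remaining groups have order at most $n^4$, and we take $Z=\Omega$. This proves Claim~2.

\vspace{1mm}
In particular, $\dim V/n^k$ is bounded below by a positive absolute constant. This excludes the groups of Lemma~\ref{LQI}(ii), whose order is $O(n^{3/2}\log n)$. We go through the other groups.

\vspace{1mm}\noindent
{\em Case 1: $H=T\rtimes H_0$ is affine, where $T=\F_r^d$.} As $V$ is faithful, $V^T=0$. So $p\neq r$, and Lemma~\ref{LInvT} gives $r=2$ and $\mu=(1^2)$. The module $S^{(n-1,1)}$ has a basis consisting of the non-trivial characters $\alpha$ of $T$. By Lemma~\ref{LTwo}(iii), $V$ is the direct sum of the lines $K(\alpha\wedge\beta)$, and $H$ permutes these lines. Hence $H_0$ is $2$-homogeneous on the non-zero vectors of the dual of $T$.

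If this action is not $2$-transitive, then $H_0$ has a regular abelian normal subgroup \cite{Kantor}. That subgroup is a Singer cycle, so $|H_0|\leq d(2^d-1)<\binom{2^d-1}2$, which is absurd. So the action is $2$-transitive, and $H_0=GL_d(2)$ by \cite{CK}. But then $V\da_H$ is absolutely irreducible by Theorem~\ref{TA}(i)(d).

\vspace{1mm}\noindent
{\em Case 2: the socle of $H$ is $PSL_2(q)$, $PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$.} A Sylow subgroup $U$ of the socle in the defining characteristic acts regularly on $n-1$ points. In the last three families, $U$ contains at most $q-1$ involutions, so $V^U\neq0$ by Lemma~\ref{LInvT}(ii). Then $\dim V\leq[H:U]=O(n^{5/3}\log n)$, a contradiction. For $PSL_2(q)$ we have $[H:U]=O(n^2\log n)$, so $k=2$ by Lemma~\ref{LInvT}(i). Now Proposition~\ref{PL2} gives the required conclusion.

\vspace{1mm}\noindent
{\em Case 3: the socle of $H$ is $PSL_d(q)$ with $d\geq3$.} We construct a submodule of $I^\mu$ which violates Lemma~\ref{LTest}. Let $q_0$ be a sufficiently large absolute constant.

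\vspace{1mm}\noindent
{\em Case 3.1: $q>q_0$ and $k\geq3$.} Take the sum of the $D^\mu_\Delta$ over the sets $\Delta$ containing three collinear points. There are $n(n-1)(q-1)/6$ collinear triples. So the dimension of this submodule lies between two positive constant multiples of $qn^{k-1}$. As $q_0<q<n^{1/2}$, its dimension and codimension both exceed $2k^2n^{k-1}$.

\vspace{1mm}\noindent
{\em Case 3.2: $q>q_0$ and $k=2$.} Write $I^\mu=\bigoplus_LJ_L$, where $L$ runs over the $n(n-1)/q(q+1)$ lines and $J_L=\bigoplus_{\Delta\subseteq L}D^\mu_\Delta$. Map $J_L$ to the permutation module on the points of $L$ by $\{x,y\}\mapsto x+y$ if $\mu=(2)$, and by $x\wedge y\mapsto x-y$ if $\mu=(1^2)$. The image has dimension $q$ or $q+1$. The sum of the kernels is thus an $H$-submodule with codimension between $n(n-1)/(q+1)\geq qn$ and $n(n-1)/q$. Its dimension and codimension both exceed $8n$.

\vspace{1mm}\noindent
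{\em Case 3.3: $q\leq q_0$.} Here $d$ is large. For a $k$-dimensional subspace $L$ of $\F_q^d$, let $J_L$ be the sum of the $D^\mu_\Delta$ over the sets $\Delta$ spanning $L$. We claim that $J_L$ is reducible over the stabilizer $H_L$. If $(k,q)=(2,2)$, then $\dim J_L=3$ and $H_L$ acts through $\s_3$, so this is clear.

Otherwise $q^{\binom k2}>k!$, which says that there are more sets $\Delta$ spanning $L$ than complete flags in $L$. An embedding of $D^\mu$ into $K\s_k$ embeds $J_L$ into the permutation module on the ordered $k$-tuples of points spanning $L$. Send each tuple to the complete flag that it defines. The $k!$ orderings of one set give different flags, so the resulting $H_L$-homomorphism is non-zero on $J_L$. It is not injective, by dimensions. This proves the claim.

The $H$-translates of a proper non-zero submodule of $J_L$ now span a submodule of $I^\mu$ whose dimension and codimension are at least the number of subspaces $L$. That number is at least $q^{k(d-k)}>q_0^{-k^2}n^k>2k^2n^{k-1}$.

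\vspace{1mm}\noindent
{\em Case 4: $H=Sp_{2d}(2)$ and $k\geq3$.} Call a triple $\{Q_x,Q_y,Q_z\}$ {\em odd} if $(x+y,x+z)=1$. This property is $H$-invariant. For a singular vector $y\neq0$ there are $2^{2d-2}$ singular vectors $z$ with $(y,z)=1$. So the proportion $\delta$ of odd triples tends to $1/2$ as $n\to\infty$.

Let $N$ be the number of odd triples in a random $k$-tuple of distinct points. Two different triples of positions have at most two positions in common. Condition on the points in those positions. By $2$-transitivity each of the two triples is then odd with probability $\delta$, and the two events are independent up to an error $O(1/n)$. So the variance of $N$ tends to $\frac14\binom k3$. As $N$ is bounded, some value of $N$ is taken with probability bounded away from $0$ and $1$. The sum of the corresponding spaces $D^\mu_\Delta$ violates Lemma~\ref{LTest}.

\vspace{1mm}\noindent
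{\em Case 5: $H=Sp_{2d}(2)$ and $k=2$.} We have $p\neq2$, since $\F_2$ is a splitting field for $H$ in characteristic $2$. By Lemma~\ref{LField}(i),(iii), to get a contradiction it suffices to find an element of $KH$ of rank one on $V$.

Write the forms in $\Omega$ as $x\cdot y+a\cdot x+b\cdot y$ on $\F_2^d\oplus\F_2^d$, with the value of $a\cdot b$ fixed. Let $R\leq H$ be the group of the maps $(x,y)\mapsto(x,y+Bx)$, with $B$ a symmetric matrix. It acts on $\Omega$ by $(a,b)\mapsto(a+Bb+\operatorname{diag}B,\,b)$. Identify the character group of $R$ with $\Sym^2(\F_2^d)$, letting a product $uv$ correspond to $B\mapsto(-1)^{u\cdot Bv}$. The module $M$ is spanned by the functions
\[
\phi_{u,v}(a,b):=\delta_{b,u+v}(-1)^{a\cdot u}\qquad(u,v\in\F_2^d).
\]
Here $\phi_{u,v}=\pm\phi_{v,u}$, and this function has weight $uv$. So all weights of $M$ are products. By unique factorization, the weight $uv$ has multiplicity one when $u,v$ are linearly independent.

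Let $\omega=u_1u_2+u_3u_4$ with $u_1,\dots,u_4$ independent, and let $\varepsilon\in KR$ be the corresponding idempotent. Then $\varepsilon M=0$. By Lemma~\ref{LTwo}, $\varepsilon V$ is isomorphic to $\varepsilon\Sym^2M$ or $\varepsilon\Lambda^2M$ as a module over the stabilizer of $\omega$. So it is a direct sum of lines indexed by the unordered decompositions of $\omega$ as a sum of two products.

Regard $\omega$ as a quadratic form of rank four and plus type. These decompositions then correspond to the splittings of its four-dimensional space into two orthogonal hyperbolic planes. They are permuted transitively by $O_4^+(2)\leq GL_d(2)\leq N_H(R)$, a group of order $72$, with stabilizers of order $8$. A subgroup $P$ of order $9$ therefore permutes the nine lines regularly, and $\varepsilon\sum_{g\in P}g$ has rank one on $V$.
\end{proof}

\section{Proofs of Theorems \ref{TB} and \ref{TC}}

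We choose $n_0$ so that all the preceding results are available in degrees at least $n_0-2$.

\subsection{Proof of Theorem \ref{TB}}

(a) We first check the examples. For split $\la$, the module $D^\la\da_{\A_n}$ is irreducible if and only if the $E^\la_\pm$ are not realizable over $K$. If $\la$ is also JS, then $D^\la_\F$ is irreducible over $\s_{n-1}$, so the $E^\la_\pm$ stay irreducible and non-isomorphic over $\A_{n-1}$. Hence $\A_{n-1}$ and $\A_n$ have the same invariant subspaces in $D^\la$. This gives (i). The first two rows of Table~I come from Proposition~\ref{PL2}. In the third row $(n-2,1^2)$ is JS, and restriction to $\s_{n-1}$ reduces it to the second row.

\smallskip
(b) Assume from now on that $V\da_H$ is irreducible but not absolutely irreducible. Suppose that $V=D^\la\da_G$. If $H$ is primitive, we are done by (a) and Proposition~\ref{PPrim}. Otherwise $H$ lies in a maximal imprimitive subgroup, which is absolutely irreducible on $D^\la$ by Lemma~\ref{LSplitField}. By Theorem~\ref{TA}, $H\leq\s_{n-1}$ and $\la$ is JS. No maximal imprimitive subgroup of $\s_{n-1}$ appears in Theorem~\ref{TA}(i), so the same argument shows that $H$ is primitive on $n-1$ points.

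If $H=\A_{n-1}$, then $\la$ is split by Theorem~\ref{TA}(i)(c), and (a) shows that we are in case (i). Otherwise apply Proposition~\ref{PPrim} to $\s_{n-1}$. We get $n=q+2$, $H=H_{q,c}$ and \eqref{EStar}. After tensoring with $\sgn$ if necessary, deleting the top removable node of $\la$ leaves $(n-3,2)$ or $(n-3,1^2)$. So $\la=(n-2,2)$ or $(n-2,1^2)$. The first partition is JS only if $p\mid q$, which \eqref{EStar} forbids. The second is JS only if $p\mid n$, and we arrive at the third row of Table~I.

\smallskip
(c) Finally, suppose that $G=\A_n$ and $V_\F=E^\la_\pm$. By Lemmas~\ref{LDepth} and~\ref{LNonSplit}, $\dim V>n^2$. Let $L$ be minimal among the subgroups of $G$ which contain $H$ and are absolutely irreducible on $V$. Let $H'$ be a maximal subgroup of $L$ containing $H$. Then $V\da_{H'}$ is irreducible but not absolutely irreducible.

By Theorem~\ref{TA}(ii), $L$ is $\A_m$ with $m\geq n-2$, or $\A_{n-2,2}\cong\s_m$ with $m=n-2$. In the latter case $H'\neq\A_{n-2}$, by Theorem~\ref{TA}(ii)(b). The $L$-module $V$ is not basic spin, by Lemma~\ref{LBasic}. Applying Proposition~\ref{PImp} to $L$, we see that $H'$ is primitive on $m$ points. Then Proposition~\ref{PPrim} gives $\dim V<n^2$, a contradiction. \qed

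\subsection{Proof of Theorem \ref{TC}}

(a) Let $H$ be primitive. We need only consider the groups of Lemma~\ref{LQI}.

Suppose that $H=T\rtimes H_0$ with $T=\F_r^d$. If $p=r$, then $V^T\neq0$ and $V\da_H$ is reducible. If $p\neq r$, then $V_\F\da_T$ is the sum of the non-trivial characters of $T$, each occurring once. So $V\da_H$ is irreducible if and only if $\Gamma_K(r)H_0$ is transitive on these characters, or equivalently on $T\smallsetminus\{0\}$. Applying this to both $K$ and $\F$ gives (i)(a).

Suppose that $H=H_{q,c}$ and $n=q(q-1)/2$, and put $r=q-1$. If $p\nmid2r$, then Lemmas~\ref{LTheta} and~\ref{LSmall} give (i)(b). Assume that $p\mid2r$ and $V\da_H$ is irreducible. Then $p\neq2$ by Lemma~\ref{LSmall}. As $H$ is a $\Q$I-group, $r$ is a prime by Lemma~\ref{LTheta}, so $p=r$. Each $\chi_\theta$ now has a trivial constituent modulo $p$. Hence $V$ has trivial composition factors over $SL_2(q)$, contrary to Lemma~\ref{LSmall}.

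\smallskip
(b) Let $H$ be as in Lemma~\ref{LQI}(iii), with socle $S$. Suppose that $V\da_H$ is irreducible and $e=\dim\End_H(V)>1$. If $p\nmid n$, a point stabilizer has a one-dimensional fixed space on $V$, contrary to Lemma~\ref{LField}(iii). So $p\mid n$.

By \cite[Table II]{KMT}, the natural module is absolutely irreducible over $PSL_d(q)$ for $d\geq3$ and $p\nmid q$, and over $Sp_{2d}(2)$ for $p\neq2$. The case of $Sp_{2d}(2)$ with $p=2$ is excluded because $\F_2$ is a splitting field. So $S$ has rank one, and a point stabilizer in $S$ is $U\rtimes T$, with $U$ an $\ell$-group acting regularly on the other $n-1$ points.

As $p\mid n$, the restriction $V\da_{\s_{n-1}}$ is a complement to the constants in the permutation module on these points. By Lemma~\ref{LField}(iii), $e$ divides $j-1$ whenever a subgroup of $UT$ has $j$ orbits on them. A maximal subgroup of $U$ gives $e\mid\ell-1$. The subgroup $[U,U]T$ has two orbits for $S={}^2G_2(q)$, and $1+\gcd(3,q+1)$ orbits for $S=PSU_3(q)$. Together these facts exclude the Suzuki, Ree and unitary groups.

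Let $S=PSL_2(q)$. By \cite[Table II]{KMT}, $V\da_H$ fails to be absolutely irreducible exactly when $q$ is odd, $p=2$ and $H\leq P\Sigma L_2(q)$. In that case $V_\F$ has two composition factors over $H$, whose restrictions to $S$ are the two irreducible modules of dimension $(q-1)/2$. So $V\da_H$ is irreducible if and only if $\operatorname{Aut}(\F/K)$ interchanges these two modules. Their traces on a non-trivial unipotent element are the roots of $x^2+x+(1-q^*)/4$, where $q^*=\pm q\equiv1\pmod4$, and their other traces lie in $\F_2$. This polynomial is irreducible over $K$ if and only if $q\equiv\pm3\pmod8$ and $\F_4\not\subseteq K$. We have obtained (i)(c).

\smallskip
(c) Let $H$ lie in a maximal imprimitive subgroup $Y$. By Lemma~\ref{LSplitField} and \cite[Theorem A]{KMT}, $V\da_Y$ is irreducible only in two cases. In the first, $Y=\s_{n-1}$ and $p\mid n$; then $V\da_Y$ is the natural module, and we get (ii)(a).

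In the second, $Y=\s_{n/2}\wr\s_2$, $p=2$ and $n\equiv2\pmod4$. Here $V=V_1\oplus V_2$, where the $V_i$ are the natural modules of the two factors, interchanged by $Y$. For $V\da_H$ to be irreducible, the subgroup $H_0:=H\cap(\s_{n/2}\times\s_{n/2})$ must have index $2$ in $H$ and act irreducibly on each $V_i$; in particular, $H$ is transitive. Under these conditions, $V\da_H$ is irreducible if $V_1\not\cong V_2$ over $H_0$.

Conversely, let $V\da_H$ be irreducible. Then $V_\F\da_H$ is multiplicity-free by Lemma~\ref{LField}(ii). As $[H:H_0]=p$, every irreducible $\F H_0$-module lies under a unique irreducible $\F H$-module, and with multiplicity one. So $V_\F\da_{H_0}$ is multiplicity-free, and $V_1\not\cong V_2$. \qed

\end{document}
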